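\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\TFib}{\mathbf{TFib}}
\newcommand{\PCC}{\mathbf{PCC}}
\newcommand{\JCC}{\mathbf{JCC}}
\newcommand{\JCCT}{\mathbf{JCC_T}}
\newcommand{\SCC}{\mathbf{SCC}}
\newcommand{\SCCT}{\mathbf{SCC_T}}
\newcommand{\LECC}{\mathbf{LECC}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\UJ}{\mathbf{U_J}}
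\newcommand{\UT}{\mathbf{U_T}}
\newcommand{\ULE}{\mathbf{U_{LE}}}
\newcommand{\UTm}{\mathbf{U_{Tm}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}

\title{Monadicity for comprehension categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dagnino, Emmenegger and Giusto constructed left biadjoints to three forgetful 2-functors leading from Lawvere-Ehrhard comprehension categories, through Jacobs comprehension categories, to fibrations. They asked whether these biadjunctions are monadic. We answer the question for all three and for all their composites. Four of the six are pseudomonadic; in particular, Lawvere-Ehrhard comprehension categories are pseudomonadic over fibrations. Jacobs comprehension categories, with or without terminals, are not. We identify the pseudo-algebras in these two cases by seven equations on weakening, contraction and exchange, and we show that the monadic length is exactly two. Finally, we extend the free comprehension category to fibrations equipped with terms, over which Jacobs comprehension categories are pseudomonadic.
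\end{abstract}

\maketitle

\section{Introduction}

A comprehension category \cite{Jac93} models a dependent type theory by two pieces of data. A fibration $p\colon\cE\to\cB$ records contexts, types and substitution in types. A functor assigns to each type $A$ over $X$ an extended context with a projection $\chi_A\colon X.A\to X$. There is one axiom: cartesian arrows are sent to pullback squares. This axiom does two jobs. It provides contraction $X.A\to X.A.A$ and exchange $X.A.B\to X.B.A$. It also provides the substitution rule
\[
\frac{f\colon Z\to X\qquad X\vdash t:A}{Z\vdash t[f]:A[f]}
\]
for terms, which are the sections of the projections. In the alternative approach of Ehrhard \cite{Ehr88}, the fibres have terminal objects and context extension is right adjoint to the functor that picks them.

Dagnino, Emmenegger and Giusto \cite{DEG26} arrange these notions in a chain of forgetful 2-functors
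\begin{equation}\label{eq:chain}
\LECC\xrightarrow{\ \ULE\ }\JCCT\xrightarrow{\ \UT\ }\JCC\xrightarrow{\ \UJ\ }\Fib .
\end{equation}
From left to right, the objects are Lawvere-Ehrhard comprehension categories, comprehension categories with terminals, Jacobs comprehension categories, and fibrations. They construct a left biadjoint to each step, so each layer of structure can be added freely. The first open problem in their paper is whether each layer is also algebraic, that is, whether it is recovered by the pseudo-algebras of the induced pseudomonad. For Lawvere-style comprehension in doctrines, where the fibres are posets, the analogous question has a positive answer \cite{Tro21,DP26}.

We solve this problem completely. Since monadicity does not pass to composites, there are six cases. The answer is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
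forgetful 2-functor & pseudomonadic & pseudo-algebras & \\
\hline
$\JCCT\to\JCC$ & yes & $\JCCT$ & Theorem \ref{thm:positive}\\
$\LECC\to\JCCT$ & yes & $\LECC$ & Theorem \ref{thm:positive}\\
$\LECC\to\JCC$ & yes & $\LECC$ & Theorem \ref{thm:positive}\\
$\LECC\to\Fib$ & yes & $\LECC$ & Theorem \ref{thm:positive}\\
$\JCC\to\Fib$ & no, monadic length two & $\SCC$ & Theorems \ref{thm:algebras}, \ref{thm:length}\\
$\JCCT\to\Fib$ & no, monadic length two & $\SCCT$ & Theorems \ref{thm:algebras}, \ref{thm:length}\\
\hline
\end{tabular}
\end{center}

Here $\SCC$ is the 2-category of \emph{structural comprehension categories}, introduced below, and $\SCCT$ is its version with terminals. A structural comprehension category has context extension, contraction and exchange, subject to seven equations, but it need not satisfy the pullback axiom. So the pseudomonad captures the first job of that axiom and misses the second. The difference is already visible on a poset with three elements.

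The reason is that a fibration has no terms. In a Lawvere-Ehrhard comprehension category this does no harm, because terms are represented by arrows out of terminal types, and the fibration knows how to substitute in those. In general one has to supply the terms. We construct the free comprehension category over a fibration with terms, which reduces to the construction of \cite{DEG26} when there are no terms, and we prove that this larger biadjunction is pseudomonadic (Theorem \ref{thm:terms}).

\subsection*{Outline}
Section \ref{sec:prelim} fixes definitions and states the results of \cite{DEG26} that we use. Section \ref{sec:positive} gives a criterion for pseudomonadicity and settles the four positive cases. Section \ref{sec:algebras} computes the pseudo-algebras in the other two cases, and Section \ref{sec:length} determines the monadic length. Section \ref{sec:terms} treats fibrations with terms. Section \ref{sec:concl} sums up and discusses related work. Three auxiliary lemmas are proved in Appendix \ref{app}.

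\section{Preliminaries on comprehension categories and pseudomonads}\label{sec:prelim}

We assume the axiom of choice and work with categories that are small for a fixed universe. Fibrations come with a cleavage $f^*A\to A$, which we take to be normal: identities lift to identities. A 1-cell of $\Fib$ is a commutative square of functors whose upper side preserves cartesian arrows, though not necessarily the cleavage. A 2-cell is a pair of natural transformations, one lying over the other. We use the same letter for both components. We write $\num n=\{1,\dots,n\}$.

\begin{defi}
A \emph{precomprehension category} is a fibration $p\colon\cE\to\cB$ with a functor $C\colon\cE\to\cB$ and a natural transformation $\chi\colon C\Rightarrow p$. A 1-cell $(F,\alpha)$ is a 1-cell $F$ of $\Fib$ with a natural isomorphism $\alpha\colon FC\Rightarrow CF$ such that $\chi_{FA}\alpha_A=F\chi_A$. A 2-cell $(F,\alpha)\Rightarrow(G,\beta)$ is a 2-cell $\phi$ of $\Fib$ such that $C\phi_A\circ\alpha_A=\beta_A\circ\phi_{CA}$. These form a 2-category $\PCC$.
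\end{defi}

The pair $(C,\chi)$ is a comprehension structure in the sense of \cite{MR20}. A \emph{Jacobs comprehension category} is a precomprehension category in which the naturality square of $\chi$ at every cartesian arrow is a pullback. These span a full sub-2-category $\JCC$ of $\PCC$, which is closed under equivalence.

A fibration has \emph{fibred terminal objects} if $p$ has a right adjoint $\top$ with $p\top=\id$. Since fibrations lift isomorphisms, a right adjoint with invertible counit suffices. A 1-cell \emph{preserves} them if the mate $\theta\colon F\top\Rightarrow\top F$ is invertible. A precomprehension category \emph{has terminals} if it has fibred terminal objects and $\chi_{\top X}$ is invertible for every $X$. The 2-category $\JCCT$ consists of the Jacobs comprehension categories with terminals, the 1-cells that preserve fibred terminal objects, and all 2-cells between them.

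A \emph{Lawvere-Ehrhard comprehension category} is a fibration with fibred terminal objects and an adjunction $\top\dashv C$. The 1-cells of $\LECC$ are the 1-cells of $\Fib$ for which $\theta$ is invertible and the mate $FC\Rightarrow CF$ of $\theta^{-1}$ is invertible too. The 2-cells are those of $\Fib$.

\begin{thm}[\cite{DEG26}]\label{thm:DEG}
There is a 2-functor $\ULE\colon\LECC\to\JCCT$ given as follows. It sets $\chi=p\varepsilon$, where $\varepsilon$ is the counit of $\top\dashv C$, it takes $\alpha$ to be the mate of $\theta^{-1}$, and it is the identity on 2-cells. The unit of $\top\dashv C$ is inverse to $\chi\top$. Each of the three 2-functors in \eqref{eq:chain} has a left biadjoint.
\end{thm}

We need the description of two of these left biadjoints. The free comprehension category $p^J$ over a fibration $p$ has as contexts the pairs $\Gamma=(X,\vec A)$, where $\vec A=(A_1,\dots,A_n)$ is a list in the fibre $\cE_X$. An arrow $(X,\vec A)\to(Y,\vec B)$, with $\vec B$ of length $m$, is a triple $(f,r,\vec h)$ with $f\colon X\to Y$, $r\colon\num m\to\num n$, and $h_j\colon A_{r(j)}\to B_j$ over $f$. The fibration is the pullback of $p$ along $(X,\vec A)\mapsto X$, with the induced cleavage. Its objects are thus pairs $(\Gamma,A)$ with $A\in\cE_X$, and
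\[
C(\Gamma,A)=(X,(\vec A,A)),\qquad C((f,r,\vec h),h)=(f,r+\id_{\num 1},(\vec h,h)).
\]
The projection $\chi$ is given by the inclusion $\num n\to\num{n+1}$. The unit is $\eta X=(X,())$ and $\eta A=(\eta X,A)$.

The free comprehension category with terminals $q^T$ over $q\in\JCC$ has the same base as $q$ and a new type $\top X$ over each $X$, with $\chi_{\top X}=\id$. There is exactly one arrow from any type to $\top X$ over each arrow of the base, and none from $\top X$ to an old type. The unit is the inclusion.

\medskip
Let $\bU\colon\fA\to\fK$ be a 2-functor with a left biadjoint $\bF$, unit $\eta$ and counit $\epsilon$. It induces a pseudomonad $\bT=\bU\bF$. Let $\Alg$ be the 2-category of pseudo-algebras, pseudomorphisms and algebra 2-cells, with forgetful 2-functor $\bV$. There is a comparison $\bK\colon\fA\to\Alg$ with $\bV\bK=\bU$, and $\bK\bF$ is left biadjoint to $\bV$ with unit $\eta$; see \cite{LMV02,LN16}. We call $\bU$ \emph{pseudomonadic} if $\bK$ is a biequivalence. This is the property called 2-monadicity in \cite{DEG26}. As for ordinary functors \cite{AHT89}, we say that $\bU$ has \emph{monadic length two} if it is not pseudomonadic, while $\bK$ has a left biadjoint and is pseudomonadic.

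We write $[\fX,\fC]$ for the 2-category of pseudofunctors, pseudonatural transformations and modifications. By doctrinal adjunction \cite{Kel74}, a 1-cell of $[\fX,\Cat]$ has a right adjoint if and only if all its components do and the mates of its naturality cells are invertible.

\section{Four monadic 2-functors}\label{sec:positive}

In this section we prove the positive cases. The method is to regard structure on the objects of $\fA$ as pseudonatural transformations and modifications, and to extend these to all pseudo-algebras at once. This avoids any computation with an individual pseudo-algebra.

\subsection{Extending operations to pseudo-algebras}
Let $\bU\colon\fA\to\fK$ have a left biadjoint, with notation as above. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:extend}
For all pseudofunctors $P,Q\colon\fK\to\fC$, restriction along $\bK$ is an equivalence of categories
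\[
[\Alg,\fC](P\bV,Q\bV)\longrightarrow[\fA,\fC](P\bU,Q\bU).
\]
\end{lem}

Thus transformations $P\bU\to Q\bU$ extend to $\Alg$ up to isomorphism, and modifications extend uniquely. Equations between modifications, invertibility of modifications, and existence of adjoints can all be checked after restriction to $\fA$.

\begin{lem}\label{lem:retract}
Suppose there are a 2-functor $\bL\colon\Alg\to\fA$ with $\bU\bL=\bV$ and a pseudonatural equivalence $\iota\colon\bL\bK\to\id_\fA$ with $\bU\iota$ the identity. Then $\bU$ is pseudomonadic.
\end{lem}

\begin{cor}\label{cor:sub}
Let $\bU$ be the inclusion of a locally full sub-2-category. If $\bV$ sends all objects and 1-cells into $\fA$, then $\bU$ is pseudomonadic.
\end{cor}

\begin{proof}
Let $\bL$ be the corestriction of $\bV$. Then $\bL\bK=\id_\fA$.
\end{proof}

\subsection{Terminals and Lawvere-Ehrhard comprehension}
By definition $\JCCT$ is locally full in $\JCC$. Forgetting the choice of adjoints, we may regard $\LECC$ as a locally full sub-2-category of $\Fib$. The following lemma, also proved in Appendix \ref{app}, lets us regard it as one of $\JCCT$, and hence of $\JCC$.

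\begin{lem}\label{lem:LE}
The 2-functor $\ULE$ is a biequivalence onto the full sub-2-category of $\JCCT$ whose objects are those for which $\nu=(\chi\top)^{-1}$ is the unit of an adjunction $\top\dashv C$.
\end{lem}

Write $\sE$ and $\sB$ for the 2-functors into $\Cat$ that give the total category and the base, on $\Fib$ or on any 2-category over it. Write $\mathsf p\colon\sE\to\sB$ for the 2-natural transformation given by the fibration. On $\PCC$, the functors $C$ and the isomorphisms $\alpha$ form a pseudonatural transformation $C\colon\sE\to\sB$, and $\chi\colon C\to\mathsf p$ is a modification.

\begin{thm}\label{thm:positive}
The forgetful 2-functors
\[
\JCCT\to\JCC,\qquad\LECC\to\JCCT,\qquad\LECC\to\JCC,\qquad\LECC\to\Fib
\]
are pseudomonadic.
\end{thm}

\begin{proof}
Each has a left biadjoint by Theorem \ref{thm:DEG}. We check the hypothesis of Corollary \ref{cor:sub}. In all four cases $\mathsf p\bU$ has a right adjoint with invertible counit in $[\fA,\Cat]$. By Lemma \ref{lem:extend}, $\mathsf p\bV$ has such a right adjoint $\top$ in $[\Alg,\Cat]$. So every pseudo-algebra has fibred terminal objects and every pseudomorphism preserves them. We may assume $\mathsf p\top=\id$.

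Consider $\LECC\to\Fib$. The restriction $\top\bK\colon\sB\bU\to\sE\bU$ has a right adjoint, by the definition of the objects and 1-cells of $\LECC$. Hence $\top$ has a right adjoint. This says that $\bV$ lands in $\LECC$ on objects and on 1-cells.

In the other three cases $C$ and $\chi$ are already defined on $\fK$. The modification $\chi\top$ is invertible after restriction, hence invertible. So $\bV$ lands in $\JCCT$, which settles $\JCCT\to\JCC$.

In the two remaining cases put $\nu=(\chi\top)^{-1}$. Its restriction is the unit of an adjunction $\top\bK\dashv C\bU$. The counit extends to a modification $\top\circ C\bV\to\id$, and the triangle identities hold because they hold after restriction. By Lemma \ref{lem:LE}, $\bV$ lands in $\LECC$.
\end{proof}

\section{The algebras for the free comprehension category}\label{sec:algebras}

The same argument does not apply to the pullback axiom. Pairing into a pullback takes as input an arrow into $CA$, so its inputs cannot be described in terms of the fibration alone. In this section we isolate the consequences of the axiom that do extend to pseudo-algebras. We then show that $p^J$ is also free for this weaker structure, and deduce that it is exactly the structure of a pseudo-algebra.

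\subsection{Structural comprehension categories}
For a fibration $p$, let $\sP_n(p)$ be the following category. An object $(f;\vec A)$ consists of $f\colon Z\to X$ in $\cB$ and a list $\vec A$ of $n$ objects of $\cE_X$. An arrow $(u,g;\vec h)\colon(f';\vec A')\to(f;\vec A)$ consists of a commutative square $fu=gf'$ and arrows $h_i\colon A_i'\to A_i$ over $g$. This defines a 2-functor $\sP_n\colon\Fib\to\Cat$. For $r\colon\num m\to\num n$ we put $\vec Ar=(A_{r(1)},\dots,A_{r(m)})$, and similarly for lists of arrows.

In a precomprehension category, define $Z.\vec A$ and a projection $\pi\colon Z.\vec A\to Z$ recursively by
\[
Z.()=Z,\qquad Z.(\vec A,A)=C\bigl((f\pi)^*A\bigr).
\]
The projection of $Z.()$ is the identity, and that of $Z.(\vec A,A)$ is $\chi$ followed by the projection of $Z.\vec A$. On arrows put $u.()=u$ and $u.(\vec h,h)=C\tilde h$. Here $\tilde h$ is the unique arrow over $u.\vec h$ that commutes with $h$ and the chosen liftings. We obtain functors
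\[
D_n\colon\sP_n(p)\to\cB,\qquad (f;\vec A)\mapsto Z.\vec A .
\]
Regarding $Z.\vec A$ as lying over $X$ by $f\pi$, we have $(Z.\vec A).\vec B=Z.(\vec A,\vec B)$. The notation $X.\vec A$ refers to the case $f=\id$, so $X.A=CA$.

The following two facts follow by induction on $n$, using uniqueness of factorisations through cartesian arrows.
\begin{itemize}
\item[(D1)] If $u$ is invertible and the $h_i$ are cartesian, then $u.\vec h$ is invertible. In particular, $Z.f^*\vec A\cong Z.\vec A$.
\item[(D2)] A 1-cell $(F,\alpha)$ induces natural isomorphisms $\alpha_{\vec A}\colon F(Z.\vec A)\to FZ.F\vec A$ over $FZ$. They are given by $\alpha_{()}=\id$ and $\alpha_{(\vec A,A)}=C\kappa\circ\alpha$, where $\kappa$ is the unique arrow over $\alpha_{\vec A}$ that commutes with the cartesian arrows into $FA$. They respect concatenation of lists and make $D_n\colon\sP_n\to\sB$ pseudonatural on $\PCC$.
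\end{itemize}

An \emph{operation of type} $r\colon\num m\to\num n$ is a family of arrows $\omega\colon Z.\vec A\to Z.\vec Ar$ over $Z$ that is natural on $\sP_n(p)$. We regard it as an arrow $n\to m$. Operations compose componentwise. If $\omega$ has type $r$ and $\omega'$ has type $r'$, their tensor product is the operation of type $r+r'$ with components
\[
Z.\vec A.\vec B\xrightarrow{\ \omega.\id\ }Z.\vec Ar.\vec B\xrightarrow{\ \omega'\ }Z.\vec Ar.\vec Br' .
\]
The interchange law holds by naturality of $\omega'$. So operations, together with their types, form a strict monoidal category whose objects are the natural numbers. One operation always exists, namely weakening $\pi\colon Z.A\to Z$.

A 1-cell $(F,\alpha)$ \emph{carries} an operation $\omega$ of its domain to an operation $\omega'$ of its codomain, of the same type $r$, if $\alpha_{\vec Ar}\circ F\omega=\omega'\circ\alpha_{\vec A}$. By (D2) this relation is closed under composition and tensor product, and every 1-cell carries $\pi$ to $\pi$.

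\begin{defi}\label{def:SCC}
A \emph{structural comprehension category} is a precomprehension category with two operations
\[
\delta\colon Z.A\to Z.A.A,\qquad\sigma\colon Z.A.B\to Z.B.A,
\]
whose types are the map $\num2\to\num1$ and the transposition of $\num 2$, such that
\begin{align}
\sigma\sigma&=1\otimes1,\tag{S1}\\
(\sigma\otimes1)(1\otimes\sigma)(\sigma\otimes1)&=(1\otimes\sigma)(\sigma\otimes1)(1\otimes\sigma),\tag{S2}\\
(1\otimes\pi)\sigma&=\pi\otimes1,\tag{S3}\\
(1\otimes\delta)\sigma&=(\sigma\otimes1)(1\otimes\sigma)(\delta\otimes1),\tag{S4}\\
(1\otimes\pi)\delta&=1,\tag{S5}\\
(\delta\otimes1)\delta&=(1\otimes\delta)\delta,\tag{S6}\\
\sigma\delta&=\delta.\tag{S7}
\end{align}
The 1-cells of $\SCC$ are the 1-cells of $\PCC$ that carry $\delta$ to $\delta$ and $\sigma$ to $\sigma$, and the 2-cells are those of $\PCC$. The locally full sub-2-category $\SCCT$ consists of the objects with terminals and the 1-cells that preserve fibred terminal objects.
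\end{defi}

Let $\mathbb F$ be the category of the sets $\num n$ and all functions, with tensor product $+$. By a theorem of Burroni \cite{Bur93} (see also \cite{Laf03}), the strict monoidal category $\mathbb F\op$ is presented by the object $1$, the arrows $\pi\colon1\to0$, $\delta\colon1\to2$, $\sigma\colon2\to2$, and the equations (S1)--(S7). Hence a structural comprehension category has, for each function $r$, an operation $\hat r$ of type $r$, such that
\begin{equation}\label{eq:hat}
\widehat{\id}=\id,\qquad\widehat{rs}=\hat s\circ\hat r,\qquad\widehat{r+s}=\hat r\otimes\hat s,
\end{equation}
and the three generators give $\pi$, $\delta$ and $\sigma$. Every 1-cell of $\SCC$ carries $\hat r$ to $\hat r$.

\begin{lem}\label{lem:full}
A Jacobs comprehension category has a unique structure of structural comprehension category. Every 1-cell of $\PCC$ from a structural comprehension category to a Jacobs comprehension category is a 1-cell of $\SCC$. In particular $\JCC$ is full in $\SCC$, and $\JCCT$ is full in $\SCCT$.
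\end{lem}

\begin{proof}
In a Jacobs comprehension category, $Z.\vec A$ is the product of $Z,CA_1,\dots,CA_n$ in $\cB/X$. Let $\hat r$ be the map of products induced by $r$. Then \eqref{eq:hat} holds, and so do (S1)--(S7).

In any structural comprehension category, (S1), (S3), (S5) and (S7) give
\[
(1\otimes\pi)\delta=1=(\pi\otimes1)\delta,\qquad(1\otimes\pi)\sigma=\pi\otimes1,\qquad(\pi\otimes1)\sigma=1\otimes\pi .
\]
Every 1-cell carries $1\otimes\pi$ and $\pi\otimes1$ to themselves, and in a Jacobs comprehension category these two maps are jointly monic. So a 1-cell into a Jacobs comprehension category carries $\delta$ to the diagonal and $\sigma$ to the symmetry. Applied to the identity 1-cell, this also gives uniqueness.
\end{proof}

\begin{exa}\label{ex:chain}
Let $\cB$ be the poset $0<1<2$, and define $k\colon\cB\to\cB$ by $k0=k1=0$ and $k2=2$. Take $p=\id_\cB$ and $C=k$, with $\chi$ given by $kx\le x$. Then $Z.\vec A=kZ$ for every nonempty list, since $kk=k$. Taking $\delta$ and $\sigma$ to be identities gives a structural comprehension category. It is not a Jacobs comprehension category, because the square of $\chi$ at the cartesian arrow $1\to2$ is
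\[
\begin{tikzcd}
0\ar[r]\ar[d]&2\ar[d]\\
1\ar[r]&2
\end{tikzcd}
\]
and this is not a pullback.

For a version with terminals, let $p$ be the projection $\cB\times\{a<b\}\to\cB$, with $C(x,a)=kx$ and $C(x,b)=x$. Again $\delta$ and $\sigma$ can be taken to be identities. The objects $(x,b)$ are fibred terminal, so this is an object of $\SCCT$, and the same square shows that it is not in $\JCCT$.
\end{exa}

\begin{exa}
Let $\mathcal V$ be a symmetric monoidal category and $\mathcal D$ its category of cocommutative comonoids. On the projection $\mathcal V\times\mathcal D\to\mathcal V$ put $C(Z,D)=Z\otimes D$. The counit, comultiplication and symmetry give $\chi$, $\delta$ and $\sigma$, and we obtain a structural comprehension category. For finite-dimensional vector spaces it is not a Jacobs comprehension category: the square over $Z\to0$ is a pullback only if $Z\otimes D\to Z$ is invertible.
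\end{exa}

\subsection{The free structural comprehension category}
We now strengthen the universal properties of $p^J$ and $q^T$ by enlarging the class of targets.

\begin{prop}\label{prop:free}
For every fibration $p$ and every $Q\in\SCC$, restriction along $\eta$ is an equivalence $\SCC(p^J,Q)\to\Fib(p,Q)$.
\end{prop}

\begin{proof}
In $p^J$ we have $(X,\vec A)=\eta X.\eta\vec A$ and
\begin{equation}\label{eq:factor}
(f,r,\vec h)=(\eta f.\eta\vec h)\circ\hat r .
\end{equation}

\emph{Surjectivity on objects.} Given $F\colon p\to Q$, define $G$ on contexts by
\[
G(X,\vec A)=FX.F\vec A,\qquad G(f,r,\vec h)=(Ff.F\vec h)\circ\hat r .
\]
This is a functor. Indeed, naturality of $\hat s$ gives $\hat s\circ(Ff.F\vec h)=(Ff.F\vec hs)\circ\hat s$, and then \eqref{eq:hat} and functoriality of the $D_n$ apply. The projections $\pi\colon G(X,\vec A)\to FX$ are natural, because operations lie over $Z$.

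On types put $G(\Gamma,A)=\pi^*FA$. Let $G(e,h)$ be the unique arrow over $Ge$ that commutes with $Fh$ and the chosen liftings. It is cartesian when $h$ is, so $G$ is a 1-cell of $\Fib$, and $G\eta=F$.

We have $CG=GC$ on objects by the definition of $FX.F\vec A$. On an arrow $(e,h)$ with $e=(f,r,\vec h)$ we compute
\[
CG(e,h)=Ge.Fh=\bigl(Ff.(F\vec h,Fh)\bigr)\circ(\hat r\otimes1)=GC(e,h).
\]
Also $G\chi=(1\otimes\dots\otimes1\otimes\pi)=\chi G$. So $(G,\id)$ is a 1-cell of $\PCC$.

It remains to see that $G$ carries $\hat r$ to $\hat r$. Any object $(e\colon\Gamma\to\Delta;\vec B')$ of $\sP_k(p^J)$, with $\Gamma=(X,\vec A)$, is joined to one of the form $(\pi\colon\Gamma\to\eta X;\eta\vec B)$ by a span
\[
(e;\vec B')\longleftarrow(\id_\Gamma;e^*\vec B')\longrightarrow(\pi;\eta\vec B)
\]
of arrows as in (D1). By naturality it suffices to check at $(\pi;\eta\vec B)$. There the isomorphisms of (D2) are identities, and the component of $\hat r$ is the arrow $(\id,\id_{\num n}+r,\vec\id)$. By \eqref{eq:hat}, $G$ sends this arrow to the component of $\hat r$ at $FX.F\vec A$, as required.

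\emph{Full faithfulness.} Let $(G,\alpha),(G',\alpha')\colon p^J\to Q$ be 1-cells of $\SCC$, and let $\phi\colon G\eta\Rightarrow G'\eta$. By (D2), a 2-cell $\psi$ extending $\phi$ must satisfy
\begin{equation}\label{eq:psi}
\alpha'_{\eta\vec A}\circ\psi_\Gamma=(\phi_X.\phi_{\vec A})\circ\alpha_{\eta\vec A}\qquad\text{for }\Gamma=(X,\vec A).
\end{equation}
Moreover $\psi_{(\Gamma,A)}$ must be the unique arrow over $\psi_\Gamma$ that commutes with $\phi_A$ and the images of the cartesian arrow $(\Gamma,A)\to\eta A$. So there is at most one extension.

Conversely, define $\psi$ by these conditions. On contexts it is natural with respect to $\eta f.\eta\vec h$, because $\phi$ and the isomorphisms of (D2) are natural. It is natural with respect to $\hat r$, because $G$ and $G'$ carry $\hat r$ to $\hat r$ and this operation is natural in $Q$. By \eqref{eq:factor} it is natural on all arrows. Naturality on types follows from uniqueness of cartesian factorisations.

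Finally, let $\kappa,\kappa'$ be the comparisons of (D2) for $G,G'$ at $(\Gamma,A)$. By uniqueness, $\kappa'\psi_{(\Gamma,A)}\kappa^{-1}$ is the arrow that $C$ sends to $\phi_X.(\phi_{\vec A},\phi_A)$. So \eqref{eq:psi} for the list $(\vec A,A)$ reads $\alpha'\circ\psi_{C(\Gamma,A)}=C\psi_{(\Gamma,A)}\circ\alpha$. Hence $\psi$ is a 2-cell of $\PCC$.
\end{proof}

\begin{prop}\label{prop:freeT}
For $q\in\JCC$ and $Q\in\SCCT$, restriction along the inclusion is an equivalence $\SCCT(q^T,Q)\to\SCC(q,Q)$.
\end{prop}

\begin{proof}
Extend a 1-cell $(G,\alpha)$ by $G\top X=\top GX$ and $\alpha_{\top X}=\chi_{\top GX}^{-1}$. Its values on the new arrows are forced by terminality. Naturality of $\alpha$ at the new arrows can be checked after composing with the isomorphism $\chi_{\top GX}$, where it follows from naturality of $\chi$.

When one of the types involved is terminal, the corresponding weakening is invertible. Then (S5), (S3) and (S1) give
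\[
\delta_\top=(1\otimes\pi)^{-1},\qquad\sigma_{\top,B}=(1\otimes\pi)^{-1}(\pi\otimes1),\qquad\sigma_{B,\top}=\sigma_{\top,B}^{-1}.
\]
So the extension preserves $\delta$ and $\sigma$ at these types as well.

Let $G,G'$ be 1-cells out of $q^T$ that preserve fibred terminal objects. A 2-cell between their restrictions extends uniquely to $\Fib$, because $G'\top X$ is fibred terminal. The extension is compatible with comprehension at $\top X$, because $\chi_{G'\top X}$ is invertible.
\end{proof}

\subsection{Identifying the pseudo-algebras}
We can now determine the algebras in the last two cases.

\begin{thm}\label{thm:algebras}
The 2-categories of pseudo-algebras for the pseudomonads induced by $\JCC\to\Fib$ and $\JCCT\to\Fib$ are biequivalent, over $\Fib$, to $\SCC$ and $\SCCT$ respectively. Under these biequivalences the comparison 2-functors are the inclusions. Neither $\JCC\to\Fib$ nor $\JCCT\to\Fib$ is pseudomonadic.
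\end{thm}

\begin{proof}
By Proposition \ref{prop:free}, $p\mapsto p^J$ is left biadjoint to $\bU\colon\SCC\to\Fib$. Since $\JCC$ is full in $\SCC$ and contains every $p^J$, this biadjunction restricts to the one for $\UJ$. The two therefore induce the same pseudomonad, and the comparison for $\UJ$ is the restriction of the comparison $\bK$ for $\bU$. We use Lemma \ref{lem:retract} to show that $\bK$ is a biequivalence.

By Lemma \ref{lem:extend} there are a pseudonatural $C'\colon\sE\bV\to\sB\bV$ and an invertible modification $\gamma\colon C'\bK\to C$. The modification $\chi\circ\gamma$ extends to $\chi'\colon C'\to\mathsf p\bV$. The pair $(C',\chi')$ defines a 2-functor $\bL_0\colon\Alg\to\PCC$ over $\Fib$. The 1-cells $\iota_Q=(\id,\gamma_Q)\colon\bL_0\bK Q\to Q$ are isomorphisms in $\PCC$, 2-natural in $Q\in\SCC$.

Transport $\delta$ and $\sigma$ along $\iota$. Since they are preserved by all 1-cells of $\SCC$, they become modifications
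\[
D_1\bL_0\bK\to(D_2\bL_0\circ\Delta)\bK,\qquad D_2\bL_0\bK\to(D_2\bL_0\circ\tau)\bK .
\]
Here $\Delta\colon\sP_1\bV\to\sP_2\bV$ repeats the type and $\tau\colon\sP_2\bV\to\sP_2\bV$ swaps the two types. By (D2), the sources and targets are restrictions of pseudonatural transformations $\sP_n\bV\to\sB\bV$. As $\sP_n$ is defined on $\Fib$, Lemma \ref{lem:extend} extends both modifications to $\Alg$.

The requirement that the extensions lie over $Z$, and then each of (S1)--(S7), is an equation between modifications of transformations $\sP_n\bV\to\sB\bV$ with $n\le3$. These equations hold after restriction, so they hold. Hence $\bL_0$ lifts to $\bL\colon\Alg\to\SCC$, and $\iota$ is an isomorphism $\bL\bK\cong\id$ over $\Fib$. Lemma \ref{lem:retract} applies.

With terminals, $p\mapsto(p^J)^T$ is left biadjoint to $\SCCT\to\Fib$ by Propositions \ref{prop:free} and \ref{prop:freeT}, and we argue in the same way. The resulting $\bL$ lands in $\SCCT$: as in the proof of Theorem \ref{thm:positive}, $\mathsf p\bV$ has a right adjoint $\top$, and $\chi'\top$ is invertible because its restriction is.

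Finally, $\JCC$ is closed under equivalence in $\PCC$. So Example \ref{ex:chain} shows that neither inclusion is a biequivalence.
\end{proof}

\begin{rem}
The offending algebra can be written down directly. For $p=\id_\cB$ as in Example \ref{ex:chain}, $p^J$ is the identity on $\cB\times\mathbb F\op$. The action sends $(x,0)$ to $x$, and $(x,n)$ to $kx$ for $n>0$. This fibration is discrete, and $p^J$ is discrete whenever $p$ is. So pseudomonadicity still fails if one restricts to discrete comprehension categories over discrete fibrations.
\end{rem}

\section{From structural to Jacobs comprehension categories}\label{sec:length}

We now show that one further monadic step recovers the pullback axiom. For this we impose the axiom freely on an arbitrary precomprehension category. The passage from a strict universal property to a 2-dimensional one adapts an argument of Blackwell, Kelly and Power \cite[Section 5]{BKP89}.

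\begin{prop}\label{prop:reflect}
For every $q\in\PCC$ there are $R\in\JCC$ and $u\colon q\to R$ such that composition with $u$ is an equivalence $\JCC(R,Q)\to\PCC(q,Q)$ for all $Q\in\JCC$. The same holds if all objects have terminals and all 1-cells preserve fibred terminal objects.
\end{prop}

\begin{proof}
Call a 1-cell \emph{strict} if it preserves the cleavage and its $\alpha$ is the identity. Jacobs comprehension categories and strict 1-cells are the models and homomorphisms of an essentially algebraic theory. Besides the two categories and $p,C,\chi$, this theory has partial operations for the chosen liftings, for factorisation through them, and for pairing into their squares of $\chi$. The domain of each operation is defined by equations. For such a theory, every set of generators and relations presents a model \cite{PV07}.

A 1-cell $q\to Q$ is a solution in $Q$ of a set of equations. The unknowns are the images of the objects and arrows of $q$, the arrows $\alpha_A$ and their inverses, and, for each cartesian arrow of $q$, an inverse to the comparison between its image and the chosen lifting. Let $R$ be the model so presented. We get $u\colon q\to R$ such that
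\begin{itemize}
\item[$(*)$] every 1-cell $q\to Q$ with $Q\in\JCC$ equals $su$ for a unique strict $s\colon R\to Q$.
\end{itemize}
In particular, composition with $u$ is surjective on objects.

To prove that it is full and faithful, let $(G,\alpha),(G',\alpha')\colon R\to Q$ be arbitrary 1-cells. Form the comma categories $G\downarrow G'$ of the base components and of the total components. The functor $M$ between them is a fibration, with liftings chosen componentwise, because $G'$ preserves cartesian arrows. Put
\[
C(A,A',a\colon GA\to G'A')=(CA,\,CA',\,\alpha_{A'}'^{-1}\circ Ca\circ\alpha_A),\qquad\chi=(\chi,\chi).
\]
The square of $\chi$ at a cartesian arrow is a pullback in each component. The functor $G'$ preserves the second of these pullbacks, since it sends it to a square isomorphic to a square of $\chi$ at a cartesian arrow. So the square is a pullback in the comma category, and $M\in\JCC$.

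The projections $d,d'\colon M\to R$ are strict. A 1-cell $v$ into $M$ is the same as a pair of 1-cells $dv,d'v$ with a 2-cell $Gdv\Rightarrow G'd'v$, and $v$ is strict exactly when $dv$ and $d'v$ are. Hence 2-cells $G\Rightarrow G'$ correspond to strict $s\colon R\to M$ with $ds=d's=\id$. By $(*)$, composition with $u$ matches these bijectively with the 1-cells $v\colon q\to M$ such that $dv=d'v=u$. These are the 2-cells $Gu\Rightarrow G'u$.

For the version with terminals, add to the theory a choice of fibred terminal objects and an inverse of $\chi\top$, and require strict 1-cells to preserve the choice. Add to the presentation inverses of the arrows $u\top X\to\top uX$. Since $G'$ preserves fibred terminal objects, $M$ has terminals, chosen componentwise. The rest is unchanged.
\end{proof}

\begin{thm}\label{thm:length}
The inclusions $\JCC\to\SCC$ and $\JCCT\to\SCCT$ have left biadjoints and are pseudomonadic. Hence $\JCC\to\Fib$ and $\JCCT\to\Fib$ have monadic length exactly two.
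\end{thm}

\begin{proof}
By Lemma \ref{lem:full}, $\SCC(q,Q)=\PCC(q,Q)$ for $q\in\SCC$ and $Q\in\JCC$. So Proposition \ref{prop:reflect} provides both left biadjoints.

The inclusions are full, so the counits are equivalences and $\eta_{\bT q}\cong\bT\eta_q$. For a pseudo-algebra $a\colon\bT q\to q$ we have $a\eta_q\cong\id$ and
\[
\eta_qa\cong\bT a\circ\eta_{\bT q}\cong\bT a\circ\bT\eta_q\cong\id .
\]
Thus $q$ is equivalent to $\bT q$, so it satisfies the pullback axiom, and Corollary \ref{cor:sub} applies. The last claim follows from Theorem \ref{thm:algebras}.
\end{proof}

\section{The free comprehension category over a fibration with terms}\label{sec:terms}

In this section we enrich the base 2-category with terms, and show that a single monadic step then suffices. We first extend the construction $p^J$ to this setting.

\begin{defi}
A \emph{fibration with terms} is a fibration $p\colon\cE\to\cB$ with a functor $\Tm\colon\cB\op\times\cE\to\mathbf{Set}$ and a natural map $|{-}|\colon\Tm(Z,A)\to\cB(Z,pA)$, whose naturality square at each cartesian arrow of $\cE$ is a pullback. We write $h\cdot t$ and $t\cdot u$ for the two actions.

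A 1-cell is a 1-cell $F$ of $\Fib$ with natural maps $F\colon\Tm(Z,A)\to\Tm(FZ,FA)$ such that $|Ft|=F|t|$. A 2-cell is a 2-cell $\phi\colon F\Rightarrow G$ of $\Fib$ such that $\phi_A\cdot Ft=Gt\cdot\phi_Z$. These form a 2-category $\TFib$.
\end{defi}

An element of $\Tm(Z,A)$ over $f$ is thought of as a term of type $f^*A$. Substitution of terms is thus given, but context extension is not. There is a 2-functor $\UTm\colon\JCC\to\TFib$ with
\[
\Tm(Z,A)=\cB(Z,CA),\qquad|t|=\chi_At,
\]
under which a 1-cell $(F,\alpha)$ acts on terms by $t\mapsto\alpha_A\circ Ft$.

Let $(p,\Tm)$ be a fibration with terms. For $\Gamma=(X,\vec A)$ and $B\in\cE$ put
\[
\Tm^+(\Gamma,B)=\Tm(X,B)\sqcup\coprod_i\cE(A_i,B).
\]
An element $s$ is either an old term or a variable followed by an arrow of types. It lies over an arrow $|s|\colon X\to pB$. The set is covariant in $B$ and satisfies the pullback condition at cartesian arrows, since each summand does.

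Define an arrow $e\colon\Gamma\to(Y,\vec B)$ to be a tuple $(f;\vec s)$ with $f\colon X\to Y$ and $s_j\in\Tm^+(\Gamma,B_j)$ over $f$. It acts on $\Tm^+((Y,\vec B),B)$ by
\[
t\cdot e=t\cdot f,\qquad(j,h)\cdot e=h\cdot s_j .
\]
Put $(g;\vec t)\circ e=(gf;\vec t\cdot e)$, with identities $(\id;(i,\id)_i)$. Checking on the two kinds of element gives first $(h\cdot s)\cdot e=h\cdot(s\cdot e)$ and then $(s\cdot e)\cdot e'=s\cdot(ee')$. So the contexts form a category.

Let $(p,\Tm)^J$ be the pullback of $p$ along $(X,\vec A)\mapsto X$, with $C(\Gamma,A)=(X,(\vec A,A))$. An arrow $\Theta\to C(\Gamma,A)$ is a pair $(e',s)$, where $e'\colon\Theta\to\Gamma$ and $s\in\Tm^+(\Theta,A)$ lie over the same arrow of $\cB$. By the Yoneda lemma we may define $\chi$ by $(e',s)\mapsto e'$, and $C(e,h)$ by $(e',s)\mapsto(ee',h\cdot s)$. The pullback condition for $\Tm^+$ says that this is a Jacobs comprehension category. The unit $\eta$ is defined as before on contexts and types, and by $\eta t=(|t|;t)$ on terms. If $\Tm$ is empty, we recover $p^J$.

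\begin{prop}\label{prop:freeTm}
For every $Q\in\JCC$, restriction along $\eta$ is an equivalence
\[
\JCC((p,\Tm)^J,Q)\to\TFib((p,\Tm),\UTm Q).
\]
\end{prop}

\begin{proof}
Given $F\colon(p,\Tm)\to\UTm Q$, put $G\Gamma=FX.F\vec A$. This is the fibre product over $FX$ of the $CFA_i$, with projections $\pi$ and $\pi_i$. For $s\in\Tm^+(\Gamma,B)$ define $\langle s\rangle\colon G\Gamma\to CFB$ by
\[
\langle t\rangle=Ft\circ\pi,\qquad\langle(i,h)\rangle=CFh\circ\pi_i .
\]
Let $G(f;\vec s)$ be the arrow with components $Ff\circ\pi$ and $\langle s_j\rangle$. Then $\langle h\cdot s\rangle=CFh\circ\langle s\rangle$ and $\langle s\cdot e\rangle=\langle s\rangle\circ Ge$, so $G$ is a functor. On types put $G(\Gamma,A)=\pi^*FA$, with arrows given by cartesian factorisation. Composing with projections shows that $GC=CG$ and $G\chi=\chi G$. Moreover $G\eta=F$.

Now let $(G,\alpha),(G',\alpha')$ be 1-cells into $Q$, and let $\phi\colon G\eta\Rightarrow G'\eta$ be a 2-cell of $\TFib$. An extension $\psi$ must have $\psi_{\eta X}=\phi_X$ and $\psi_{C\eta A}=\alpha'^{-1}\circ C\phi_A\circ\alpha$. The context $\Gamma$ is the fibre product of the $C\eta A_i$ over $\eta X$, and $G'$ preserves this fibre product by (D2). So these components determine $\psi_\Gamma$, and cartesian factorisation then determines $\psi_{(\Gamma,A)}$.

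Define $\psi$ in this way. Naturality on contexts need only be checked for arrows into objects $\eta Y$ and $C\eta B$. These arrows have the form $\eta f\circ\pi$, or $C\eta h\circ\pi_i$, or $\eta t\circ\pi$. The first two cases follow from naturality of $\phi$, and the third is the condition that $\phi$ respects terms. Naturality on types follows by cartesian factorisation. Compatibility with comprehension at $(\Gamma,A)$ holds after composing with the two projections of the pullback $CG'(\Gamma,A)$, to $G'\Gamma$ and to $CG'\eta A$, and therefore holds.
\end{proof}

\begin{thm}\label{thm:terms}
The 2-functor $\UTm\colon\JCC\to\TFib$ has the left biadjoint $(-)^J$ and is pseudomonadic.
\end{thm}

\begin{proof}
The biadjunction is Proposition \ref{prop:freeTm}. Let $\fA$ be the following locally full sub-2-category of $\TFib$. Its objects are those in which every presheaf $\Tm(-,A)$ is representable, say by $v_A\in\Tm(CA,A)$. Its 1-cells are those for which the arrow $FCA\to CFA$ classifying $Fv_A$ is always invertible. Putting $\chi_A=|v_A|$ turns an object of $\fA$ into a Jacobs comprehension category. By the Yoneda lemma, $\UTm$ is a biequivalence onto $\fA$.

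Let $\mathsf M(p,\Tm)$ be the category of triples $(Z,A,t)$ with $t\in\Tm(Z,A)$. Its arrows $(Z',A',t')\to(Z,A,t)$ are the pairs $(u,h)$ with $h\cdot t'=t\cdot u$. This defines a 2-functor $\mathsf M\colon\TFib\to\Cat$ with a 2-natural projection $\mathsf m\colon\mathsf M\to\sE$.

If each $\Tm(-,A)$ is representable, then $A\mapsto(CA,A,v_A)$ is right adjoint to $\mathsf m$ with identity counit. Conversely, suppose $\mathsf m$ has a right adjoint with invertible counit. Acting by the counit, we may assume that its value at $A$ is a triple $(CA,A,v_A)$ and that the counit is the identity. The universal property, for arrows over $\id_A$, says that $v_A$ represents $\Tm(-,A)$. The mate associated with a 1-cell $F$ is given by the arrows $FCA\to CFA$ above.

Therefore a 2-functor into $\TFib$ lands in $\fA$ exactly when $\mathsf m$, restricted along it, has a right adjoint with invertible counit. This holds for the inclusion of $\fA$, so by Lemma \ref{lem:extend} it holds for $\bV$. Corollary \ref{cor:sub} concludes the proof.
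\end{proof}

\section{Conclusions}\label{sec:concl}

We have decided pseudomonadicity for all the biadjunctions of \cite{DEG26} and their composites, and computed the pseudo-algebras in every case. Each arrow drawn below is pseudomonadic. So is the composite $\LECC\to\JCC$, while the two vertical composites are not.
\[
\begin{tikzcd}
\LECC\ar[r]\ar[ddr,bend right=20]&\JCCT\ar[r]\ar[d,hook]&\JCC\ar[r]\ar[d,hook]&\TFib\\
&\SCCT\ar[d]&\SCC\ar[d]&\\
&\Fib\ar[r,equal]&\Fib&
\end{tikzcd}
\]
Weakening, contraction and exchange are algebraic over a fibration. The full pullback axiom becomes algebraic once terms are available, either as primitive data or as arrows out of a terminal type.

\subsection*{Related work}
The constructions $p^J$ and $q^T$, and the question answered here, are due to Dagnino, Emmenegger and Giusto \cite{DEG26}. Gambino and Tendas \cite{GT26} prove that a 2-category of comprehension categories is accessible with flexible limits, and obtain free constructions by general methods; such results do not decide monadicity. Trotta \cite{Tro21} proves 2-monadicity of the comprehension completion of elementary doctrines, and Dagnino and Pasquali \cite{DP26} do so for relational doctrines. Theorem \ref{thm:positive} gives a counterpart of these results for fibrations with arbitrary fibres.

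Garner \cite{Gar15} shows that generalised algebraic theories are monadic over presheaves of types and terms, and studies separately the monads for weakening, projection and substitution. That work is the closest precedent for Theorem \ref{thm:terms} and for separating the structural rules as we do. Describing context extension by representability of terms is the idea behind natural models \cite{Awo18}. Jacobs \cite{Jac99} presents comprehension categories as comonads for weakening and contraction; see also \cite{CE24}. Those comonads satisfy a pullback condition, which Definition \ref{def:SCC} drops. Lemma \ref{lem:extend} is a 2-dimensional form of a standard fact from the theory of structure and semantics \cite{Dub70}.

\subsection*{Future work}
The reflection of Section \ref{sec:length} is given by generators and relations, and we do not have a normal form for its arrows. We have also not treated type formers. Their inputs involve types over an extended context, so Lemma \ref{lem:extend} does not apply to them directly over $\Fib$.

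\appendix
\section{Proofs of the auxiliary lemmas of Section \ref{sec:positive}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Consider the functor
\[
\Phi_\bU\colon[\fA,\fC](P\bU,Q\bU)\to[\fK,\fC](P,Q\bT),\qquad\omega\mapsto\omega\bF\circ P\eta .
\]
It is an equivalence, with pseudo-inverse $\xi\mapsto Q\bU\epsilon\circ\xi\bU$. Indeed, pseudonaturality and the triangle isomorphisms give invertible modifications
\begin{align*}
Q\bU\epsilon\circ\omega\bF\bU\circ P\eta\bU&\cong\omega\circ P\bU\epsilon\circ P\eta\bU\cong\omega,\\
Q\bU\epsilon\bF\circ\xi\bT\circ P\eta&\cong Q\bU\epsilon\bF\circ Q\bT\eta\circ\xi\cong\xi,
\end{align*}
natural in $\omega$ and $\xi$. The same argument for the biadjunction $\bK\bF\dashv\bV$ gives an equivalence
\[
\Phi_\bV\colon[\Alg,\fC](P\bV,Q\bV)\to[\fK,\fC](P,Q\bT),\qquad\omega\mapsto\omega\bK\bF\circ P\eta .
\]
Since $\Phi_\bV$ is restriction along $\bK$ followed by $\Phi_\bU$, restriction is an equivalence.
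\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retract}]
We unfold the definitions of pseudo-algebra and pseudomorphism. A 2-functor $\mathbf M\colon\fX\to\Alg$ lying over $\mathbf G\colon\fX\to\fK$ amounts to an action on $\mathbf G$. This is a pseudonatural $a\colon\bT\mathbf G\to\mathbf G$ with invertible unit and associativity modifications that satisfy the pseudo-algebra axioms. Given two such 2-functors, with actions $a$ and $a'$, consider the pseudonatural transformations between them that $\bV$ sends to the identity. They amount to the invertible modifications between $a$ and $a'$ that are compatible with the unit and associativity modifications. Each of them is an equivalence.

Both $\bK\bL$ and $\id_\Alg$ lie over $\bV$, so they give actions $a,a'\colon\bT\bV\to\bV$. The transformation $\bK\iota\colon\bK\bL\bK\to\bK$ gives a compatible invertible modification between $a\bK$ and $a'\bK$. By Lemma \ref{lem:extend}, with $P=\bT$ and $Q=\id$, it is the restriction of an invertible modification between $a$ and $a'$.

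The two compatibility conditions are equations between modifications of transformations $\bV\to\bV$ and $\bT^2\bV\to\bV$. They hold after restriction, so they hold by Lemma \ref{lem:extend} with $P=\id$ and $P=\bT^2$. Hence $\bK\bL\simeq\id$. As $\bL\bK\simeq\id$ by hypothesis, $\bK$ is a biequivalence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LE}]
By Theorem \ref{thm:DEG}, $\ULE$ lands in the stated sub-2-category. It is injective on each set of parallel 1-cells, and bijective on the 2-cells between any two of them.

Suppose that $\nu=(\chi\top)^{-1}$ is the unit of an adjunction $\top\dashv C$ with counit $\varepsilon$. Naturality of $\chi$ gives $\chi_A\circ C\varepsilon_A=p\varepsilon_A\circ\chi_{\top CA}$. Composing with $\nu_{CA}$ yields $\chi_A=p\varepsilon_A$. So this object is in the image of $\ULE$.

Now let $(F,\alpha)$ be a 1-cell of $\JCCT$ between two such objects, with invertible $\theta\colon F\top\Rightarrow\top F$. The arrows $C\theta_X^{-1}\circ\nu_{FX}$ and $\alpha_{\top X}\circ F\nu_X$ are both sections of the isomorphism $\chi_{F\top X}$, so they are equal. The mate of $\theta^{-1}$ at $A$ is therefore
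\[
CF\varepsilon_A\circ C\theta_{CA}^{-1}\circ\nu_{FCA}
=CF\varepsilon_A\circ\alpha_{\top CA}\circ F\nu_{CA}
=\alpha_A\circ F(C\varepsilon_A\circ\nu_{CA})=\alpha_A .
\]
Hence $F$ is a 1-cell of $\LECC$, and $\ULE F=(F,\alpha)$.
\end{proof}

\end{document}
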